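\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}

\numberwithin{equation}{section}

\begin{document}

\title{Reachable states of the heat equation on a ball: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strohmaier and Waters showed that the states reachable by boundary control of the heat equation on a ball of radius $R$ in $\R^d$ are holomorphic in the domain $|\Re z|+|\Im z|<R$, and that every function holomorphic near the closure of this domain is reachable. We give a short and self-contained proof. The trajectory from zero to the target is a single explicit integral over a ball in $\rmi\R^d$. To see that it arrives at the target we write the integral in polar coordinates and let their centre become complex. The argument is the same in all dimensions. It needs no layer potentials, no contour deformation and no null controllability theorem.
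\end{abstract}

\maketitle

\section{Introduction and background}

Which temperature profiles can be produced in a body by heating and cooling its boundary? For an interval the question goes back to Fattorini and Russell \cite{FR}. Martin, Rosier and Rouchon \cite{MRR16} showed that reachable states are holomorphic in the square having the interval as a diagonal, and Dard\'e and Ervedoza \cite{DE} showed that functions holomorphic near the closed square are reachable. For $L^2$ controls the reachable set is now known to be the Bergman space of the square \cite{HO}; see \cite{Glass} for the history and for the cost of the controls.

Strohmaier and Waters \cite{SW} extended the two inclusions of \cite{MRR16,DE} to balls in any dimension. The purpose of this note is to prove their theorem by elementary means.

\subsection{The reachable set}
Let $\Omega\subset\R^d$, $d\geq1$, be a bounded Lipschitz domain, let $T>0$, and put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. We consider
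\begin{equation}\label{heat}
 \partial_tu=\Delta u\ \text{ in } Q,\qquad u|_{t=0}=u_0,\qquad u|_\Sigma=h .
\end{equation}
As in \cite{SW}, solutions are taken in
$$
 H^{1,\frac12}(Q)=L^2(0,T;H^1(\Omega))\cap H^{\frac12}(0,T;L^2(\Omega)),
$$
and the control $h$ lies in the trace space $H^{\frac12,\frac14}(\Sigma)$. The equation gives $\partial_tu\in L^2(0,T;H^{-1}(\Omega))$, so $u(t)$ is defined for every $t\in[0,T]$.

\begin{definition}
The \emph{reachable set} $\calR_\Omega(T)$ consists of the final states $u(T)$ of the solutions of \eqref{heat} with $u_0=0$ and arbitrary control $h$.
\end{definition}

This set is known to be independent of $T$, and it is denoted by $\calR_\Omega$ in \cite{SW}. We do not need this fact, since our proof works for each $T$.

\subsection{Choice of function space}
Only two properties of the solution class are used: it contains $C^\infty(\overline Q)$ and it is contained in $L^2(0,T;H^1(\Omega))$. The controls we construct are smooth and vanish near $t=0$.

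\section{Statement of the results}

\begin{definition}
We set $\calE(\Omega)=\{x+\rmi y\in\C^d \mid x\in\Omega,\ |y|<\dist(x,\partial\Omega)\}$.
\end{definition}

\noindent\emph{Notations:}
\begin{itemize}
\item For open $U\subset\C^d$, $\calO(U)$ is the space of holomorphic functions with locally uniform convergence, and $\calO(\overline U)$ consists of the functions holomorphic near $\overline U$. If $U$ is connected and meets $\R^d$, a function in $\calO(U)$ is determined by its values on $U\cap\R^d$. We call this the \emph{identity principle}, and we identify the function with its restriction.
\item We write $\|z\|=|\Re z|+|\Im z|$. This is a norm on the real vector space $\C^d$, and $\|\rmi z\|=\|z\|$. For the ball $B_r=B_r(0)\subset\R^d$ we have
$$
 E_r:=\calE(B_r)=\{z\in\C^d\mid \|z\|<r\},
$$
so $E_r$ is convex and $\rmi E_r=E_r$.
\item The dot product on $\C^d$ is bilinear, $z^2=z\cdot z$ and $\Delta=\sum_j\partial_{z_j}^2$. The heat kernel is
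$$
 G(t,z)=(4\pi t)^{-d/2}e^{-z^2/4t},\qquad t>0,\ z\in\C^d .
$$
\end{itemize}

The following is the main theorem of \cite{SW}.

\begin{theorem}\label{main}
Let $\Omega=B_R(x_0)$ be a ball in $\R^d$ and let $T>0$. Then
$$
 \calO\big(\overline{\calE(\Omega)}\big)\subset\calR_\Omega(T)\subset\calO(\calE(\Omega)).
$$
\end{theorem}

For $x_0=0$ we will show that a target $f$ is reached along the trajectory
\begin{equation}\label{formula}
 u(t,z)=\int_{B_r}K(T-t,\xi+\rmi z)\,f(\rmi\xi)\,d\xi ,
\end{equation}
where $r$ is slightly larger than $R$, and $K$ is a solution of the heat equation that equals $G$ for small times and vanishes near time $T$. The main point is to identify the limit of \eqref{formula} as $t\to T$. This is done by the next statement.

\begin{prop}\label{conv}
Let $g\in\calO(E_r)$ be bounded, and let
$$
 v(t,z)=\int_{B_r}G(t,\xi-z)\,g(\xi)\,d\xi,\qquad t>0,\ z\in\C^d .
$$
Then $v(t,\cdot)\to g$ in $\calO(E_r)$ as $t\to0_+$.
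\end{prop}

We are aware of two earlier proofs of Theorem \ref{main} in general dimension. In \cite{SW} the right inclusion is obtained from thermal layer potentials. The left inclusion is obtained by multiplying the target by a cutoff function on $\C^d$, shifting the domain of integration by Stokes' formula, and estimating the resulting $\bar\partial$-term. Ervedoza and Tendani-Soler \cite{ETS} prove a more general theorem that allows lower order terms. They bound the heat semigroup on a space of holomorphic functions, first for $d=1$ by Cauchy's theorem and then for $d>1$ by rotating and slicing. Both proofs also rely on null controllability \cite{LR,FI} to dispose of the initial state. Here one change of variables, \eqref{polar} below, takes the place of the contour arguments, and the trajectory \eqref{formula} starts from zero by construction.

The ingredients have the following origins. Reversing time by the Wick rotation $z\mapsto\rmi z$ is the idea of \cite{SW}. A fundamental solution supported in a strip was constructed by Jones \cite{Jones} and used for null control by him and by Littman \cite{Littman}. We build it from a power series with Gevrey coefficients, as in the flatness method \cite{MRR14}. Formula \eqref{polar} is an integral over a cone with complex vertex. Such cones are an old device for continuing potentials in the analyticity theory of elliptic equations, see Hopf \cite{Hopf} and Morrey \cite[Ch.~6]{Morrey}, and for $d=1$ the cone is the two-segment contour of \cite[\S2.1]{ETS}. The localisation argument for the right inclusion is standard; compare \cite[\S5.1]{ETS}. Our contribution is to combine these devices into the formula \eqref{formula} and a short verification of it.

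Section \ref{kernel} contains two facts about the heat kernel. In Section \ref{proof} we deduce Theorem \ref{main} from Proposition \ref{conv}, which is proved in Section \ref{analytic}.

\section{The heat kernel in the complex domain}\label{kernel}

Let $\delta>0$, let $z=x+\rmi y$ satisfy $\|z\|\leq r-\delta$, and let $\xi\in\R^d$ satisfy $|\xi|\geq r$. Then $|\xi-x|\geq r-|x|\geq|y|+\delta$, and therefore
\begin{equation}\label{key}
 \Re(\xi-z)^2=|\xi-x|^2-|y|^2\geq\delta^2 .
\end{equation}
Both inclusions of Theorem \ref{main} rest on this inequality.

The second fact is that the heat kernel can be switched off in finite time. We use a Gevrey cutoff, that is, a function $\theta\in C^\infty(\R)$ with
$$
 \theta=1\text{ on }(-\infty,T/3],\qquad \theta=0\text{ on }[2T/3,\infty),\qquad |\theta^{(n)}|\leq C^{n+1}(n!)^{3/2}\quad(n\geq0).
$$
Its existence is classical: integrate the bump function of \cite[Theorem 1.3.5]{Hormander} associated with the sequence $c(j+1)^{-3/2}$.

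\begin{lemma}[cf.\ \cite{Jones}]\label{jones}
There is a smooth function $K(t,z)$ on $(0,\infty)\times\C^d$, entire in $z$, such that $\partial_tK=\Delta K$, $K=G$ for $t<T/3$, and $K=0$ for $t>2T/3$.
\end{lemma}

\begin{proof}
Put $a(t)=\theta(t)(4\pi t)^{-1/2}$ and
$$
 k(t,\zeta)=\sum_{n=0}^\infty a^{(n)}(t)\,\frac{\zeta^{2n}}{(2n)!},\qquad t>0,\ \zeta\in\C .
$$
By Leibniz' rule $|a^{(n)}|\leq C_I^{n+1}(n!)^{3/2}$ on each compact interval $I\subset(0,\infty)$. Since $(2n)!\geq(n!)^2$, the series and all its termwise derivatives converge locally uniformly. Termwise differentiation gives $\partial_tk=\partial_\zeta^2k$, and $k=0$ for $t>2T/3$.

Let $G_1$ be the one-dimensional heat kernel. For $t<T/3$ we have $a^{(n)}(t)=\partial_t^nG_1(t,0)=\partial_\zeta^{2n}G_1(t,0)$, so $k(t,\cdot)$ is the Taylor series of the even entire function $G_1(t,\cdot)$. Hence $K(t,z)=\prod_{j=1}^dk(t,z_j)$ has the stated properties.
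\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

After a translation, $\Omega=B_R$ and $\calE(\Omega)=E_R$.

\subsection{Reachable states are holomorphic}\label{right}
Let $u$ solve \eqref{heat} with $u_0=0$. Fix $0<r<R$ and choose $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $B_r$. Extended by zero, $\chi u$ belongs to $L^2(0,T;H^1(\R^d))$, vanishes at $t=0$, and satisfies
$$
 (\partial_t-\Delta)(\chi u)=F:=-2\nabla\chi\cdot\nabla u-(\Delta\chi)u\ \in\ L^1\cap L^2\big((0,T)\times\R^d\big).
$$
Since $F=0$ on $(0,T)\times B_r$, Duhamel's formula on $\R^d$ gives
\begin{equation}\label{duhamel}
 u(t,z)=\int_0^t\int_{|\xi|\geq r}G(t-s,\xi-z)\,F(s,\xi)\,d\xi\,ds,\qquad 0<t\leq T,\ z\in B_r .
\end{equation}
The kernel is holomorphic in $z$. For $\|z\|\leq r-\delta$ it is bounded, by \eqref{key}, by the finite constant $\sup_{\tau>0}(4\pi\tau)^{-d/2}e^{-\delta^2/4\tau}$. So \eqref{duhamel} extends $u(T)$ holomorphically to $E_r$. These extensions are compatible by the identity principle, and letting $r\to R$ we obtain $u(T)\in\calO(E_R)$.

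\subsection{Holomorphic states are reachable}
Let $f\in\calO(\overline{E_R})$. By compactness $f$ is holomorphic and bounded on $E_r$ for some $r>R$. Since $\rmi E_r=E_r$, so is $g(z)=f(\rmi z)$. Define $u$ on $[0,T)\times\C^d$ by \eqref{formula}, with $K$ from Lemma \ref{jones}.

The function $u$ is smooth, entire in $z$, and zero for $t<T/3$. It satisfies $\partial_tu=\Delta u$, because the reversal of time and the factor $\rmi^2$ each contribute a minus sign. For $t>2T/3$ we may replace $K$ by $G$ in \eqref{formula}, and Proposition \ref{conv} gives
$$
 u(t,z)=v(T-t,-\rmi z)\longrightarrow g(-\rmi z)=f(z)\qquad\text{in }\calO(E_r)\text{ as }t\to T_- .
$$
By Cauchy's estimates all the derivatives $\partial_t^m\partial_z^\alpha u=\Delta^m\partial_z^\alpha u$ also converge locally uniformly on $E_r$, which contains $\overline\Omega$. Thus $u$ defines an element of $C^\infty(\overline Q)$ with $u(T)=f$. It solves \eqref{heat} with $u_0=0$ and the smooth control $h=u|_\Sigma$. Hence $f\in\calR_\Omega(T)$. \qed

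\section{Convergence of heat equation solutions in the complex domain}\label{analytic}

\begin{proof}[Proof of Proposition \ref{conv}]
First let $z\in B_r$ be real. We introduce polar coordinates in $B_r$ centred at $z$:
$$
 \xi=z+s(b-z),\qquad 0<s<1,\quad b\in\partial B_r,\qquad d\xi=s^{d-1}\,(b-z)\cdot\nu\;ds\,d\sigma(b).
$$
Here $\nu=b/r$ is the unit normal and $\sigma$ is the surface measure (counting measure if $d=1$). This gives
\begin{equation}\label{polar}
 v(t,z)=\int_{\partial B_r}\int_0^1G\big(t,s(b-z)\big)\,g\big((1-s)z+sb\big)\,s^{d-1}\,(b-z)\cdot\nu\;ds\,d\sigma(b).
\end{equation}
The right hand side makes sense for every $z\in E_r$, since
$$
 \|(1-s)z+sb\|\leq(1-s)\|z\|+sr<r .
$$
For fixed $t$ its integrand is bounded and holomorphic in $z\in E_r$. So both sides of \eqref{polar} are holomorphic in $E_r$, and by the identity principle \eqref{polar} holds throughout $E_r$.

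Now let $\|z\|\leq r-\delta$ with $\delta>0$. Then $\Re(b-z)^2\geq\delta^2$ by \eqref{key}, and $|(b-z)\cdot\nu|\leq2r$. With $M=\sup_{E_r}|g|$ we obtain
$$
 |v(t,z)|\leq2rM\int_{\partial B_r}\int_0^\infty(4\pi t)^{-d/2}e^{-s^2\delta^2/4t}\,s^{d-1}\,ds\,d\sigma=2M\Big(\frac r\delta\Big)^d ,
$$
where the last step is the identity $\int_{\R^d}G(t,\xi)\,d\xi=1$ in polar coordinates. This bound does not depend on $t$. By Montel's theorem the family $v(t,\cdot)$, $t>0$, is relatively compact in $\calO(E_r)$.

At real points $x\in B_r$ we have $v(t,x)\to g(x)$ as $t\to0_+$, because the Gaussian is an approximate identity. By the identity principle $g$ is therefore the only limit point of $v(t,\cdot)$ as $t\to0_+$, and the proposition follows.
\end{proof}

The proof of Theorem \ref{main} is now complete. As a by-product we recover the extension and convergence results of \cite{SW} for general domains.

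\begin{corollary}
Let $\Omega$ be a bounded Lipschitz domain and let $u$ solve \eqref{heat} with $u_0\in L^2(\Omega)$. Then $u(t)\in\calO(\calE(\Omega))$ for $0<t\leq T$. If moreover $u_0\in\calO(\calE(\Omega))$, then $u(t)\to u_0$ in $\calO(\calE(\Omega))$ as $t\to0_+$.
\end{corollary}

\begin{proof}
The sets $\calE(B)$, with $B$ a ball and $\overline B\subset\Omega$, are relatively compact in $\calE(\Omega)$ and cover it. The intersection of two of them is convex and contains the real part of each of its points, so extensions to these sets agree on overlaps. It is therefore enough to argue on one of them, which after a translation is $E_r$.

We repeat the argument of Section \ref{right}. The right hand side of \eqref{duhamel} acquires the additional entire terms
$$
 \int_{|\xi|\geq r}G(t,\xi-z)\,(\chi u_0)(\xi)\,d\xi+\int_{B_r}G(t,\xi-z)\,u_0(\xi)\,d\xi ,
$$
so $u(t)\in\calO(E_r)$. By \eqref{key}, the double integral in \eqref{duhamel} and the first additional term tend to zero in $\calO(E_r)$ as $t\to0_+$. If $u_0\in\calO(\calE(\Omega))$, the second additional term tends to $u_0$ by Proposition \ref{conv}.
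\end{proof}

\end{document}
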